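\documentclass{amsart}
\usepackage{amssymb,enumitem,epigraph}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{questintro}[thmintro]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fA}{\mathfrak A}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Stab}{\operatorname{Stab}}

\title[Counting coarse median structures]{Counting coarse median structures on hierarchically hyperbolic groups}
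\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the number of coarse median structures on an arbitrary hierarchically hyperbolic group (HHG). It is either one or the continuum, according to a condition on the orthogonality relation. We also classify the coarsely equivariant structures. They correspond to frames of quasimorphisms on the stabilisers of certain quasiline domains, so their number is either finite or the continuum.

For short HHG we compute this number. This gives the sharp form of Mangioni's theorem on these groups, and shows that its statement needs an extra hypothesis on torsion.
\end{abstract}

\maketitle

\epigraph{Though this be madness,\\ yet there is method in't.}{William Shakespeare, \textit{Polonius}}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A coarse median on a finitely generated group is a ternary operation satisfying the axioms of a median algebra up to bounded error \cite{Bow13}. A \emph{coarse median structure} is a class of coarse medians at bounded distance from each other. We call it \emph{equivariant} if its members commute with left multiplications up to a uniform error.

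A hierarchically hyperbolic group $(G,\fS)$ comes with an equivariant coarse median $\mu$, computed by taking centres of triangles in the coordinate spaces $\C U$. Mangioni discovered that there is often a continuum of others. He showed this first for many \emph{short} HHG \cite{Man24}, and recently for a class of HHG containing all non-sporadic mapping class groups and many right-angled Artin and Coxeter groups \cite{Man26}. Here we treat every HHG, with no further assumption. We decide when the coarse median structure is unique, and we list all the equivariant ones.

\subsection*{Flexible domains}
We assume, as we may, that the projections $\pi_U\colon G\to\C U$ are coarsely onto. Let $\fD\subseteq\fS$ be the set of domains with unbounded coordinate space, and for $V\in\fD$ set
\[\St(V)=\{V\}\cup\{W\in\fD\mid W\perp V\}.\]
A domain $U\in\fD$ is \emph{flexible} if $\C U$ is a quasiline and $\St(V)\subseteq\St(U)$ for some $V\in\fD-\{U\}$.

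\begin{thmintro}[see Corollary~\ref{cor:continuum} and Theorem~\ref{thm:unique}]\label{A}
Let $(G,\fS)$ be a HHG. If no domain is flexible, then $G$ has exactly one coarse median structure. Otherwise it has a continuum of them.
\end{thmintro}

Neither equivariance nor finite rank is assumed here.

\subsection*{Equivariant structures}
For a flexible domain $U$, set
\begin{align*}
D(U)&=\{V\in\fD\mid \St(V)\subseteq\St(U)\},\\
\Up(U)&=\{U'\text{ flexible}\mid\St(U)\subseteq\St(U')\},\qquad [U]=D(U)\cap\Up(U).
\end{align*}
The set $\Up(U)$ is finite, since its elements are pairwise orthogonal. Let $G_U$ be the stabiliser of the \emph{class} $[U]$, and let $G_U^0$ be the kernel of its action on the ends of the quasilines in $\Up(U)$. Let $Q_U$ be the space of homogeneous quasimorphisms on $G_U^0$ which, for every $\kappa$, are bounded on
\[\{h\in G_U^0\mid d_V(1,h)\le\kappa\text{ for all }V\in D(U)\}.\]
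Each $\phi\in Q_U$ has a \emph{slope} $\sigma(\phi)\in(\R^{[U]})^*$, which is its growth rate along the quasilines in $[U]$ (see Subsection~\ref{sub:frames}). A \emph{frame} at $[U]$ is a set of $|[U]|$ one-dimensional subspaces of $Q_U$ which is invariant under conjugation by $G_U$, and whose slopes span $(\R^{[U]})^*$.

\begin{thmintro}[see Theorem~\ref{thm:class}]\label{B}
Let $(G,\fS)$ be a HHG, and let $[U_1],\dots,[U_q]$ represent the $G$-orbits of classes of flexible domains. The equivariant coarse median structures on $G$ are in bijection with the choices of one frame at each $[U_i]$. For all of them, the projections to non-flexible domains are uniformly quasimedian.
\end{thmintro}

Thus Mangioni's idea of modifying quasilines by quasimorphisms accounts for every equivariant structure on every HHG.

\begin{corintro}[see Corollary~\ref{cor:count}]
The number of equivariant coarse median structures on a HHG is either finite or the continuum.
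\end{corintro}

\subsection*{Application to short HHG}
A short HHG acts on a graph, and each vertex stabiliser has a cyclic normal subgroup $Z_v$ with hyperbolic quotient $H_v$. An \emph{isolated flat} is a pair of orthogonal quasiline domains, neither of which is orthogonal to any other unbounded domain. Its stabiliser permutes the four ends of the two quasilines through a subgroup of the dihedral group of order $8$, which we call its \emph{point group}.

\begin{thmintro}[see Subsection~\ref{sub:short}]\label{D}
A short HHG has a continuum of equivariant coarse median structures if either:
\begin{enumerate}[label=(\alph*)]
\item for some vertex $v$, the group $Z_v$ is infinite, $H_v$ is non-elementary, and the maximal finite normal subgroup of $H_v$ acts trivially on $Z_v$; or
\item some isolated flat has point group of order less than $8$.
\end{enumerate}
Otherwise it has exactly $2^N$ of them, where $N$ is the number of orbits of isolated flats.
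\end{thmintro}

The last condition in (a) is absent from \cite[Theorem 7.1]{Man24}, but it is needed: the short HHG $D_\infty\times F_2$ has a unique equivariant structure (Remark~\ref{rem:examples}). The condition holds whenever $Z_v$ is central in the stabiliser, or $H_v$ is torsion-free.

\subsection*{Earlier work}
Uniqueness was known for hyperbolic groups \cite{NWZ}. Fioravanti and Sisto proved it for products of bushy hyperbolic spaces, and showed that it is stable under relative hyperbolicity \cite{FS}. The construction in Section~\ref{sec:shear} generalises the medians of \cite{Man24,Man26} and \cite[Remark 4.8]{FS}, although we build the median directly instead of a new HHG structure.

As in \cite{FS}, rigidity comes from the branching of flats in asymptotic cones. Section~\ref{sec:flats} adapts Bowditch's analysis of top-dimensional flats \cite{Bow18}, replacing the dimension hypothesis with the full support condition of \cite{HKS}. Finding a periodic flat through the centraliser of a regular element is an idea from \cite{CZ}; see \cite{AH} for periodic flats in hierarchically hyperbolic spaces. Appendix~\ref{app} is related to \cite[Appendix B]{CCT}, where linear medians are produced on asymptotic cones of virtually abelian groups.

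\subsection*{Future directions}
We count the non-equivariant structures, but we do not describe them all. They can be wilder than those in Theorem~\ref{B}. Fix an end $\xi$ of a regular tree $T$, and consider the pairs of vertices that lie on a common ray towards $\xi$. They form a median subalgebra of $T\times T$. Recording the vertex farther from $\xi$ and the signed distance between the two identifies this subalgebra with $T\times\Z$ in a bilipschitz way, and the resulting projection to $T$ is not quasimedian.

\begin{questintro}
What are all the coarse median structures on $F_2\times\Z$?
\end{questintro}

\subsection*{Overview of the paper}
Section~\ref{sec:back} collects background, and Section~\ref{sec:prod} studies product regions in an arbitrary HHG. We construct coarse medians in Section~\ref{sec:shear}. Sections~\ref{sec:flats} and~\ref{sec:unique} prove uniqueness. In Section~\ref{sec:equiv} we apply it to a factored space to obtain Theorem~\ref{B}. Section~\ref{sec:count} contains the counting results, and Appendix~\ref{app} treats translation-invariant coarse medians on $\R^k$.

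\section{Background}\label{sec:back}

\subsection{Median algebras}
In a median algebra $(M,\nu)$ we write $[x,y]$, or $[x,y]_\nu$, for the interval $\{\nu(x,y,z)\mid z\in M\}$. A \emph{halfspace} is a non-empty convex set with non-empty convex complement. It \emph{cuts} a set if both of its sides meet that set. The \emph{rank} is the largest dimension of a cube $\{0,1\}^k\subseteq M$, or equivalently the largest number of pairwise crossing halfspaces. We use the following standard facts; see \cite{Bow13,Bow18}.

\begin{enumerate}[label=(M\arabic*)]
\item Disjoint convex sets are separated by a halfspace. Hence, if a set $J$ meets a convex set $A$ and every halfspace cutting $J$ cuts $A$, then $J\subseteq A$.
\item Gate maps $g_A$ are morphisms, and send convex sets to convex sets. The gate onto $[a,b]$ is $\nu(a,b,\cdot)$, and the gate onto the hull of a finite set is an iterated median. Gated sets $A,B$ are \emph{parallel} if they are cut by the same halfspaces, or equivalently if the gate maps $A\to B$ and $B\to A$ are onto. These maps are then inverse isomorphisms, $g_A=g_A\circ g_B$, and the hull of $A\cup B$ is $A\times[a,g_B(a)]$ for any $a\in A$.
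\item Pairs $(x,y)$ and $(x',y')$ are \emph{parallel} if $x,y'\in[x',y]$ and $x',y\in[x,y']$. In this case $(s,\nu(y,y',s))$ is parallel to both, for every $s\in[x,x']$. The image of any pair $(x,y)$ under a gate map is parallel to a pair in $[x,y]$.
\item The hull of a cube is the product of the intervals spanned by the edges at a vertex. In finite rank, every non-trivial interval contains a non-trivial interval of rank one.
\end{enumerate}

Now let $M$ be a complete geodesic space with a Lipschitz median of rank $n<\infty$.

\begin{enumerate}[label=(M\arabic*),start=5]
\item The median is induced by a bilipschitz equivalent median metric \cite[Proposition 3.3 and Lemma 3.5]{Zei}. So every point of $[x,y]$ lies on an arc from $x$ to $y$ inside $[x,y]$, and intervals of rank one are arcs. Moreover, $M$ is bilipschitz to a CAT(0) space \cite[Theorem 1.1]{Bow16}.
\item Every finite subset lies in a subalgebra which is an embedded finite CAT(0) cube complex, with an $\ell^1$ metric for suitable edge lengths \cite[Section 3]{Bow18}.
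\item Compact subsets have dimension at most $n$ \cite[Theorem 2.2 and Lemma 7.6]{Bow13}. By (M4), every other Lipschitz median on $M$ then has rank at most $n$.
\end{enumerate}

\subsection{Coarse medians and ultrapowers}
A \emph{coarse median} on a geodesic space $X$ is a symmetric, coarsely Lipschitz map $\nu\colon X^3\to X$ with $\nu(x,x,y)=x$ and $\nu(\nu(x,p,y),p,z)\approx\nu(x,p,\nu(y,p,z))$ \cite{NWZ}. The symbol $\approx$ and the word ``near'' refer to errors that are independent of the points and domains involved. A map is \emph{quasimedian} if it preserves medians up to such an error. A subset is \emph{quasiconvex} if the intervals between its points stay near it.

Fix a non-principal ultrafilter on $\mathbb N$. When we work \emph{in the ultrapower}, points, subsets, domains and numbers are sequences of such objects, considered along the ultrafilter. A number is \emph{finite} if it is bounded along the ultrafilter. Thus a quantity is uniformly bounded if and only if it is finite for all choices in the ultrapower.

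Let $X^*$ be the ultrapower of $X$ modulo finite distance. For an infinite number $R$, let $X^R$ be the ultrapower modulo distance $o(R)$, with the extended metric $\lim d/R$. Its \emph{components} are asymptotic cones of $X$. A coarse median induces exact medians on $X^*$ and $X^R$. We record two observations.

\begin{enumerate}[label=(U\arabic*)]
\item Applying $\nu(x,y,\cdot)$ to a geodesic gives a path from $x$ to $y$ in $[x,y]$, with bounded steps and length $O(d(x,y))$. So a coarsely Lipschitz function coarsely takes on $[x,y]$ all values between those at $x$ and $y$.
\item Parallel pairs $(x,y),(x',y')$ in $X^R$ lift to parallel pairs in $X^*$. Indeed, choose any lifts, project $x,y'$ to $[x',y]$, and then project $x',y$ to the interval between the two new points.
\end{enumerate}

\subsection{Hierarchically hyperbolic spaces}
We refer to \cite{BHS19} or \cite[Section 1]{Man24} for the axioms, and to \cite{BHS19} for the distance formula and the finite rank coarse median $\mu$. Our HHS are geodesic and have coarsely surjective projections. Their bounded coordinate spaces are uniformly bounded, so these coordinates can be ignored. The last property is automatic for a HHG.

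Write $\fS_V$ for the set of domains nested in $V$, and $\fD_V=\fS_V\cap\fD$. For $\fA\subseteq\fD$, let $\fA^\perp$ be the set of unbounded domains orthogonal to all of $\fA$, and set $V^\perp=\{V\}^\perp$. We say that $\rho^V_W$ \emph{is defined} if $V$ is transverse to $W$ or properly nested in it. The product region $P_V$ consists of the points projecting near $\rho^V_W$ whenever this is defined. We shall use the following.

\begin{enumerate}[label=(H\arabic*)]
\item If $V\perp V'$, then $\rho^V_W\approx\rho^{V'}_W$ when both are defined (partial realisation).
\item There is $s_0$, above the threshold of the distance formula, such that if $d_V(x,y)\ge s_0$ and $\rho^V_W$ is defined, then $\rho^V_W$ is near any geodesic from $\pi_W(x)$ to $\pi_W(y)$ (consistency and bounded geodesic image). In particular $\mu(x,y,p)$ is then near $P_V$ for $p\in P_V$.
\item For $p\in P_V$ and $y\in X$, there is a point $p[V\leftarrow y]$ with the coordinates of $y$ on $\fS_V$ and those of $p$ elsewhere. One defines $p[V^\perp\leftarrow y]$ in the same way, and doing both gives the gate of $y$ on $P_V$ \cite[Section 5]{BHS19}.
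\item If $\mathfrak U\subseteq\fS$ is closed under nesting, then coning off the sets $\{p[V\leftarrow y]\}_{y\in X}$, for $V\in\mathfrak U$ and $p\in P_V$, gives a HHS with index set $\fS-\mathfrak U$ and the same projections \cite[Proposition 2.4]{BHS17}.
\item Let $H$ be any subgroup of a HHG. Among the domains $W$ with $\pi_W(H)$ unbounded, the maximal ones form a finite, $H$-invariant, pairwise orthogonal set \cite[Theorem 5.1]{PS}.
\end{enumerate}

For $x,y\in X^*$, let $\Rel(x,y)$ be the set of domains $W$ of the ultrapower with $d_W(x,y)$ infinite. It is empty exactly when $x=y$.

\begin{lemma}\label{lem:rel}
The following hold in $(X^*,\mu)$.
\begin{enumerate}[label=(\alph*)]
\item $\Rel(\mu(x,y,a),\mu(x,y,b))\subseteq\Rel(x,y)\cap\Rel(a,b)$.
\item If $(x,y)$ and $(x',y')$ are parallel, $V\in\Rel(x,y)$ and $W\in\Rel(x,x')$, then $V\perp W$.
\item If $\Rel(x,y)\subseteq\fS_{T_1}\cup\dots\cup\fS_{T_N}$, there is a finite chain $x=x_0,\dots,x_l=y$ such that each $\Rel(x_j,x_{j+1})$ lies in $\Rel(x,y)\cap\fS_{T_i}$ for some $i$.
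\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) holds because projections are quasimedian.

For (b), hyperbolic spaces have rank one, so $W\notin\Rel(x,y)=\Rel(x',y')$. If $\rho^V_W$ were defined, then by (H2) it would be at finite distance from both $\pi_W(x)$ and $\pi_W(x')$, which is impossible. By symmetry $\rho^W_V$ is not defined either.

For (c), let $T=T_N$ and $p\in P_T$. Set $x'=\mu(x,y,p[T\leftarrow x])$ and $y'=\mu(x,y,p[T\leftarrow y])$. Then $\Rel(x',y')\subseteq\Rel(x,y)\cap\fS_T$, while $\Rel(x,x')$ and $\Rel(y',y)$ lie in $\Rel(x,y)-\fS_T$. Now induct on $N$.
\end{proof}

\section{Product regions and flexible domains}\label{sec:prod}

\subsection{Split HHS}
\begin{defn}
A subset of $\fD$ is \emph{closed} if it has the form $\fA^\perp$, where $\fA$ may be empty. A HHS is \emph{split} if every closed set equals $\fD_{V_1}\cup\dots\cup\fD_{V_k}$ for pairwise orthogonal $V_i\in\fD$, with $k\ge0$. As in \cite{PS}, we call the $V_i$ its \emph{eyries}. A domain is \emph{canonical} if it is an eyrie of a closed set.
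\end{defn}

Let $n$ bound the size of pairwise orthogonal families, and let the \emph{level} of $V$ be the length of a longest nesting chain below $V$. The \emph{height} of a union as above is $\sum_i(n+1)^{\operatorname{level}(V_i)}$. It is bounded, and it strictly increases under proper inclusion.

Let $X$ be split. If $V$ is canonical then $\fD_V$ is closed, as it is cut out by orthogonality to the other eyries. For any $V\in\fD$ and any eyrie $Y$ of $V^\perp$, the region $P_V$ lies near $P_Y$. Indeed, if $\rho^Y_W$ is defined for some $W\in\fD$, then $W\notin\fD_V\cup V^\perp$, so (H1) applies.

Given a closed set $\fA$, let $\V$ consist of the eyries of $\fA$ and of $\fA^\perp$, and set $P_\fA=\bigcap_{V\in\V}P_V$. On $P_\fA$ all coordinates outside $\fA\cup\fA^\perp$ are coarsely constant. By (H3) and the distance formula, there is a uniform quasimedian quasi-isometry
\[P_\fA\cong\prod_{V\in\V}F_V,\]
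where $F_V$ records the coordinates in $\fD_V$. An \emph{$\fA$-slice} is obtained by fixing the factors that come from $\fA^\perp$. For $V$ canonical and $\fA=\fD_V$, the set $P_\fA$ coarsely coincides with $P_V$. We then write $P_V=F_V\times E_V$ and speak of $V$-slices.

\begin{defn}
A \emph{$V$-line} with constant $K$ is a map $c\colon\Z\to X$ such that $\pi_V\circ c$ is a $(K,K)$-quasigeodesic, and $\pi_W\circ c$ has diameter at most $K$ for all $W\ne V$. A \emph{$V$-tripod} consists of three rays from a point, any two of which form a $V$-line. The domain $V$ is \emph{bushy} if every point of $P_V$ is the centre of a $V$-tripod with uniform constant.
\end{defn}

By the distance formula, a $V$-line is a $\mu$-quasiconvex quasigeodesic. Two consequences of (H2) will be useful.

\begin{enumerate}[label=(L\arabic*)]
\item In a HHG, if $g\in\Stab(V)$ is loxodromic on $\C V$ and $p\in P_V$, then $j\mapsto p[V\leftarrow g^jp]$ is a $V$-line. Indeed, for $W$ properly nested in $V$, only a bounded range of $j$ has $\pi_V(g^jp)$ near $\rho^W_V$, and both remaining rays have bounded projection to $\C W$.
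\item Two $V$-lines with the same constant and the same endpoints in $\partial\C V$ have uniformly close projections to each $W$ properly nested in $V$. To see this, compare points of the two lines that are close to a common endpoint.
\end{enumerate}

\begin{prop}\label{prop:split}
Every HHG is split. If $V$ is canonical, then $\Stab(V)$ acts coboundedly on $P_V$, and every point of $P_V$ lies on a uniform $V$-line. Moreover, either $V$ is bushy, or $\C V$ is a quasiline and $\fD_V=\{V\}$.
\end{prop}

\begin{proof}
First take any $V\in\fD$ and $p\in P_V$, and put $q_V(y)=p[V^\perp\leftarrow y]$. We claim that $q_V(G)$ lies in a finite neighbourhood of $\Stab(V)$. Fix $z$ with $d_V(p,z)$ large. For $x\in q_V(G)$, the point $x'=x[V\leftarrow z]$ is at bounded distance from $x$, and $d_V(x,x')\ge s_0$. The elements $x^{-1}x'$ take finitely many values, so by the distance formula the domains $x^{-1}V$ do too. This proves the claim.

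Now let $\fA=\{V_1,\dots,V_r\}$, $H=\bigcap_i\Stab(V_i)$ and $q=q_{V_1}\circ\dots\circ q_{V_r}$. The map $q$ coarsely preserves the coordinates in $\fA^\perp$ and makes the others coarsely constant. So $q(G)$ lies in a finite neighbourhood of each $q_{V_i}(G)$, hence of each $\Stab(V_i)$, hence of $H$ \cite[Lemma 4.5]{HW}.

Every $W\in\fA^\perp$ therefore has $\pi_W(H)$ unbounded, and is nested in one of the maximal domains $W'$ from (H5). As $H$ preserves $P_{V_i}$, the set $\rho^{V_i}_{W'}$ is not defined. Also $W'$ is not nested in $V_i$, because $W\perp V_i$. Thus $W'\in\fA^\perp$, and $\fA^\perp$ has the required form. Since heights are bounded, every closed set is $\fA^\perp$ for a finite $\fA$.

Let $V$ be an eyrie of $\fA^\perp$. It is fixed by a finite-index subgroup $H_0\le H$. Given $x\in P_V$, choose $h\in H_0$ near $q(x)$. Then $h^{-1}x\in P_V$ has its $\fD_V$-coordinates near those of $1$, so it lies at bounded distance from $q_V(G)$. Coboundedness follows from the claim.

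In particular $\Stab(V)$ acts coboundedly on $\C V$, so it contains a loxodromic $g$ \cite[Section 3]{CCMT}. By (L1) and coboundedness, uniform $V$-lines cover $P_V$. If $\C V$ is a quasiline, then (L2) shows that $\pi_W(P_V)$ is bounded for every $W$ properly nested in $V$, so $\fD_V=\{V\}$. Otherwise $\Stab(V)$ does not preserve the pair of endpoints of $g$. Translates of its line then provide three rays with distinct endpoints, hence a $V$-tripod, and $V$ is bushy by coboundedness.
\end{proof}

These constants are uniform in $V$, as there are finitely many orbits of domains.

\subsection{Flexible domains}
\begin{lemma}\label{lem:flex}
Let $(G,\fS)$ be a HHG.
\begin{enumerate}[label=(\alph*)]
\item If $\C U$ is a quasiline and $V\in\fD-\{U\}$, then $\St(V)\subseteq\St(U)$ if and only if $U$ is an eyrie of $V^\perp$. In particular, a flexible $U$ is canonical, $\fD_U=\{U\}$, and $\Up(U)-\{U\}$ is the set of quasiline eyries of $U^\perp$.
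\item If $U$ is flexible and $V\in D(U)$, then $\fD_V\subseteq\St(U)$. For $W\in\fD-\St(U)$, the sets $\rho^V_W$ and $\rho^U_W$ are defined and near each other.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\St(V)\subseteq\St(U)$ then $U\in V^\perp$. The eyrie of $V^\perp$ in which $U$ is nested lies in $\St(U)$, so it equals $U$. Conversely, a quasiline eyrie $U$ has $\fD_U=\{U\}$, so it is orthogonal to the rest of $\St(V)$. In (b), either $V=U$ or $V\perp U$, which gives the inclusion. Then $W\notin\fD_V\cup V^\perp$, and (H1) applies.
\end{proof}

A geodesic quasiline admits a $(1,C)$-quasi-isometry to $\R$. Composing one with $\pi_U$ gives $t_U\colon G\to\R$. For $x\in P_U$ and $v\in\R^{\Up(U)}$, let $x+v\in P_U$ be obtained by adding $v$ to $(t_{U'}(x))_{U'\in\Up(U)}$ and keeping all other coordinates. The finite group $\Gamma_U=G_U/G_U^0$ acts on $\R^{\Up(U)}$ by signed permutations. The group $G_U^0$ acts coboundedly on $P_U$, and
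\begin{equation}\label{eq:transl}
h(x+v)\approx hx+v\qquad\text{for all }h\in G_U^0.
\end{equation}

\section{Coarse medians from new coordinates}\label{sec:shear}

\subsection{Coordinate systems}
Let $(G,\fS)$ be a HHG and let $U$ be flexible. A function $f\colon G\to\R$ is \emph{$U$-controlled} if $|f(x)-f(y)|$ is bounded in terms of $\sup_{V\in D(U)}d_V(x,y)$. Such a function is coarsely Lipschitz.

\begin{defn}
A \emph{coordinate system} assigns a $U$-controlled function $f_U$ to each flexible $U$, so that the maps $f_{[U]}=(f_{U'})_{U'\in[U]}$ satisfy
\[f_{[U]}(x+v)\approx f_{[U]}(x)+L_{[U]}v\qquad(x\in P_U,\ v\in\R^{[U]})\]
for some invertible matrices $L_{[U]}$. All bounds, including the norms of $L_{[U]}^{\pm1}$, must be uniform. The \emph{new coordinates} are the $f_U$, together with the $\pi_W$ for non-flexible $W$.
\end{defn}

\begin{prop}\label{prop:build}
For every coordinate system, there is a unique coarse median structure making the new coordinates uniformly quasimedian.
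\end{prop}

\begin{proof}
\emph{The new coordinates coarsely determine a point.} Suppose that those of $x$ and $y$ are close. We bound $d_U(x,y)$ for flexible $U$, by descending induction on $|\Up(U)|$. By induction, $d_V(x,y)$ is bounded for $V\in D(U)-[U]$. Let $x',y'$ be the gates of $x,y$ on $P_U$, and let $v\in\R^{[U]}$ be the difference of their $t$-coordinates. Then $x'+v$ and $y'$ are close in every domain of $D(U)$. So $f_{[U]}(y)$ is close to $f_{[U]}(x)+L_{[U]}v$, which bounds $v$. The uniqueness axiom now bounds $d(x,y)$.

\emph{Medians can be realised.} Take $x,y,z$ in the ultrapower and let $m=\mu(x,y,z)$. We look for a point each of whose new coordinates is, up to finite error, the median of those of $x,y,z$. Call a flexible $U$ \emph{active} if $D(U)$ meets each of $\Rel(x,y)$, $\Rel(y,z)$ and $\Rel(z,x)$. If $U$ is not active, then $m$ and two of the three points agree on $D(U)$, so $f_U(m)$ is already correct. If $U$ is active, then so is every element of $\Up(U)$. Moreover, for $W\in\fD-\St(U)$, Lemma~\ref{lem:flex}(b) and (H2) put $\rho^U_W$ near all three sides of the triangle in $\C W$. So $m$ is near $P_U$.

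We claim that active domains are pairwise orthogonal. Let $U,U'$ be flexible with $U'\notin\St(U)$, and let $V\in D(U)$ and $V'\in D(U')$. Then $V\notin\St(U')$, since otherwise $U'\in\St(V)\subseteq\St(U)$. Similarly $V'\notin\St(U)$. By Lemma~\ref{lem:flex}(b), $V$ and $V'$ are transverse, $\rho^{V'}_V\approx\rho^{U'}_V$ and $\rho^V_{V'}\approx\rho^U_{V'}$. By consistency, every point either projects near $\rho^{U'}_V$ for all $V\in D(U)$, or projects near $\rho^U_{V'}$ for all $V'\in D(U')$. Two of $x,y,z$ fall in the same case, so $U$ and $U'$ are not both active.

Now go through the finitely many active classes in order of decreasing $|\Up(U)|$. At each step, add to $m$ the vector of $\R^{[U]}$ that corrects $f_{[U]}(m)$. The point stays near all active product regions. The only other new coordinates affected belong to $\Up(U)-[U]$, and they are treated later. This gives the desired point.

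Hence there is $\nu\colon G^3\to G$ computing medians in all new coordinates with uniform error. We may take it symmetric, with $\nu(x,x,y)=x$. The remaining axioms hold in each new coordinate, so they hold in $G$ by the first paragraph. That paragraph also gives uniqueness, with a bound depending only on the constants involved.
\end{proof}

\begin{cor}\label{cor:continuum}
A HHG with a flexible domain has a continuum of coarse median structures.
\end{cor}

\begin{proof}
Let $U$ be flexible and $V\in D(U)-\{U\}$. Let $\psi=t_V$ if $V\in[U]$, and $\psi=d_V(1,\cdot)$ otherwise. For $s\in\R$, take $f^s_U=t_U+s\psi$, and $f_{U'}=t_{U'}$ for $U'\ne U$. Suppose that $s\ne s'$ give the same structure $[\nu]$.

Fix $p\in P_U$. Given $x\in G$, let $m=\nu(p-Ne_U,p+Ne_U,x)$, where $e_U$ is the basis vector of $U$ and $N$ is large. Both $f^s_U$ and $f^{s'}_U$ take nearly the same value at $x$ as at $m$, so $\psi(x)\approx\psi(m)$. Also $\pi_V(m)\approx\pi_V(p)$. Thus $\psi$ is bounded, a contradiction. There are no more than continuum many structures because $G$ is countable.
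\end{proof}

\subsection{Coordinate systems from frames}\label{sub:frames}
For $\phi\in Q_U$ set $f_\phi(x)=\phi(h)$, where $h\in G^0_U$ is near the gate of $x$ on $P_U$. The gate preserves the coordinates in $D(U)$, and $D(U)$ is $G_U$-invariant. Hence $f_\phi$ is $U$-controlled, and $f_\phi(hx)\approx f_\phi(x)+\phi(h)$ for $h\in G_U^0$.

Conversely, suppose that $f$ is $U$-controlled and that
\begin{equation}\label{eq:cocycle}
f(hx)-f(x)\approx f(hy)-f(y)\qquad\text{for all }h\in G_U^0\text{ and }x,y\in G.
\end{equation}
Then $h\mapsto f(h)-f(1)$ is a quasimorphism. Its homogenisation $\phi$ lies in $Q_U$, and $f-f_\phi$ is bounded.

By \eqref{eq:transl} and coboundedness, $f_\phi(x+v)-f_\phi(x)$ is coarsely independent of $x\in P_U$. It is therefore coarsely additive in $v$. Being coarsely Lipschitz, it is near a linear form on $\R^{\Up(U)}$. This form vanishes on $\R^{\Up(U)-[U]}$, as $f_\phi$ is controlled, and it defines the \emph{slope} $\sigma(\phi)\in(\R^{[U]})^*$. The linear map $\sigma$ is $\Gamma_U$-equivariant. It is onto, because the $t_{U'}$ with $U'\in[U]$ are controlled and satisfy \eqref{eq:cocycle}.

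Suppose that a frame $\{\R\phi_1,\dots,\R\phi_d\}$ is given at one class $[U]$ in each orbit. For each class in the orbit of $[U]$, choose one way of writing it as $g[U]$, and assign the functions $f_{\phi_i}\circ g^{-1}$ to its $d$ domains. This is a coordinate system.

\begin{lemma}\label{lem:equivariant}
The resulting coarse median $\nu$ is equivariant.
\end{lemma}

\begin{proof}
Frames are invariant and $\Gamma_U$ is finite. So any $g\in G$ permutes the functions of the system, up to uniform errors, additive constants, and non-zero scalars from a fixed finite set. Hence $g\nu g^{-1}$ makes the new coordinates quasimedian with constants independent of $g$. By uniqueness, it is uniformly close to $\nu$.
\end{proof}

\section{Flats in median spaces}\label{sec:flats}

Let $(M,\nu)$ be a complete geodesic space with a Lipschitz median of finite rank. By (M5) we may assume that the metric is median. An \emph{essential $k$-flat} is a closed subset $\Phi$, homeomorphic to $\R^k$, such that $H_k(\Phi,\Phi-p)\to H_k(M,M-p)$ is injective for all $p\in\Phi$. A \emph{box} is a convex subset isomorphic, as a topological median algebra, to some $[0,1]^j$ with $j\ge0$. A closed set is \emph{polyhedral} if it is a locally finite union of boxes. Non-empty closed convex subsets of boxes are boxes, so finite intersections of polyhedral sets are polyhedral.

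\begin{lemma}\label{lem:push}
Let $\Phi$ be an essential $k$-flat. Let $C$ be contractible, $\alpha\subseteq C$ an arc, and $B=[0,1]^{k-1}$. If $C\times B$ embeds in $M$ with $\alpha\times B\subseteq\Phi$, then every path in $C$ joining the endpoints of $\alpha$ contains $\alpha$. Consequently, every subalgebra of $M$ contained in $\Phi$ and topologically isomorphic to $[0,1]^k$ is convex.
\end{lemma}

\begin{proof}
Suppose that such a path $\alpha'$ misses an interior point $a$ of $\alpha$. Let $p=(a,b)$, with $b$ interior to $B$. Write $\alpha-\alpha'=\partial S$ in $C$. Then $\alpha\times B$ is homologous to $\alpha'\times B\pm S\times\partial B$, which misses $p$. But $\alpha\times B$ generates $H_k(\Phi,\Phi-p)$, a contradiction.

By (M4), a subalgebra as in the statement is a product of arcs $\alpha_i$, whose hull is the product of the intervals $C_i$ between their endpoints. Intervals are retracts of $M$, hence contractible. So $\alpha_i$ is the only arc in $C_i$ with these endpoints, and $C_i=\alpha_i$ by (M5).
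\end{proof}

\begin{lemma}\label{lem:poly}
An essential $k$-flat $\Phi$ is a locally finite union of $k$-dimensional boxes.
\end{lemma}

\begin{proof}
Take concentric closed balls $B''\subset B'\subset B$ in $\Phi\cong\R^k$, and a small $\varepsilon>0$. Triangulate $B$ with mesh at most $\varepsilon$. Let $\Upsilon$ be a cube complex as in (M6) containing the vertices, subdivided so that its cells have diameter at most $\varepsilon$. Geodesic coning in the $\ell^2$ metric of $\Upsilon$, followed by cellular approximation, gives a map $f\colon B\to\Upsilon^{(k)}$ that moves points by $O(\varepsilon)$. By (M5), $f$ is homotopic to the inclusion, with tracks of size $O(\varepsilon)$. As $\Phi$ is essential, this forces $B'\subseteq f(B)\subseteq\Upsilon^{(k)}$.

If an open $k$-cell meets $B''$, then its intersection with $\Phi$ lies in the interior of $B'$. This intersection is closed in the cell, and open by invariance of domain. So the cell lies in $\Phi$, and its closure is a box by Lemma~\ref{lem:push}. The $(k-1)$-skeleton meets $\Phi$ in a nowhere dense set, so these finitely many boxes cover $B''$.
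\end{proof}

\begin{lemma}\label{lem:lines}
Let $\Phi$ be an essential flat, identified with $\R^k$ by a homeomorphism. If all the sets $\{\pm x_i\ge c\}$ are polyhedral, then all lines parallel to the coordinate axes are convex.
\end{lemma}

\begin{proof}
Let $Q\subseteq\Phi$ be a $k$-dimensional box and $p$ an interior point. The product structures of $Q$ and of $\R^k$ each divide the germ of $\Phi$ at $p$ into $3^k$ relatively open orthants. By hypothesis the first partition refines the second, so they coincide. The hyperplanes through $p$ can be read off from the closure relations among the orthants. Hence each hyperplane of the interior of $Q$ locally coincides with a level set of some $x_i$. By connectedness it lies in one. Hyperplanes of $Q$ in different directions meet, so they have different indices $i$. After reordering, $x_i$ therefore depends only on the $i$-th coordinate of $Q$. Thus $Q$ is a coordinate rectangle on which $\nu$ is the standard median.

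Now let $p\in\Phi$ be arbitrary. By Lemma~\ref{lem:poly}, for small $\varepsilon$ each of the $2^k$ cubes of side $\varepsilon$ with a corner at $p$ is convex and carries the standard median. Their $2k$ edges at $p$ are convex and meet only at $p$, so $p$ lies between any two points on distinct edges. Let $Q'$ be the union of the cubes. A halfspace that meets $Q'$ and misses $p$ meets exactly one of the edges, so its trace on $Q'$ is given by an inequality in one coordinate. By (M1), $Q'$ is a subalgebra with the standard median. It is convex by Lemma~\ref{lem:push}. So the lines in the statement are locally convex.

It remains to see that, if convex arcs $[a,c]$ and $[b,d]$ overlap in a non-trivial arc $[b,c]$, then their union is convex. We have $\nu(a,c,d)\in[a,c]\cap[c,d]=\{c\}$, so the union lies in $[a,d]$. Consider the halfspaces containing $d$ but not $a$. Those cutting $[a,c]$ are pairwise nested, and so are those cutting $[b,d]$. Comparing with one that cuts $[b,c]$, we see that they are all nested. Hence $[a,d]$ is an arc, and it equals the union.
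\end{proof}

\section{Uniqueness of the coarse median}\label{sec:unique}

\begin{thm}\label{thm:unique}
Let $X$ be a split HHS in which the eyries of the sets $V^\perp$, for $V\in\fD$, are uniformly bushy. Then every coarse median $\nu$ on $X$ is at bounded distance from $\mu$.
\end{thm}

By Proposition~\ref{prop:split} and Lemma~\ref{lem:flex}(a), this applies to every HHG without flexible domains. Together with Corollary~\ref{cor:continuum}, it proves Theorem~\ref{A}.

\subsection{Segments}
In this subsection $X$ is any split HHS, and we work in $(X^R,\mu)$. Domains and closed sets are taken in the ultrapower. We keep the same names for the images of product regions and slices, which are gated convex sets. A pair of points is \emph{supported} on a closed set $\fA$ if it has representatives $x,y\in X^*$ with $\Rel(x,y)\subseteq\fA$.

\begin{lemma}\label{lem:support}
If $(x,y)$ is supported on $\fA$ and on $\fA'$, then every pair in $[x,y]$ is supported on $\fA\cap\fA'$. If $x\in P_\fA$, then $(x,y)$ is supported on $\fA$ if and only if $y$ lies in the $\fA$-slice through $x$.
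\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:rel}(a), by projecting one pair of representatives to the interval spanned by another. In the second, one implication is clear. For the other, choose representatives with $\Rel(x,y)\subseteq\fA$, and $p\in P_\fA$ with $d(x,p)=o(R)$. Let $p'$ have the coordinates of $y$ on $\fA$ and those of $p$ elsewhere. There is a finite $\kappa$ with $d_W(y,p')\le d_W(x,p)+\kappa$ for all $W$. So $d(y,p')=o(R)$ by the distance formula.
\end{proof}

Let $V$ be canonical. Let $I=I_0\times\{e\}\subseteq F_V\times E_V$ be a convex arc or line inside a component, and put $Z_I=I_0\times E_V$. We call $I$ a \emph{$V$-segment} if every pair parallel to a pair of distinct points of $I$ lies in $Z_I$. In this case, by (M3),
\begin{equation}\label{eq:const}
\text{the $\mu$-gate $r_I$ onto $I$ is locally constant outside $Z_I$.}
\end{equation}

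\begin{lemma}\label{lem:segments}
Limits of uniform $V$-lines are $V$-segments. Every non-trivial interval in a component contains a $V$-segment, for some canonical $V$.
\end{lemma}

\begin{proof}
Let $u\ne v$ lie on a limit of $V$-lines, and let $(u',v')$ be parallel to $(u,v)$. Lift the pairs as in (U2). Then $V\in\Rel(u,v)$, so $(u,u')$ and $(v,v')$ are supported on $V^\perp$ by Lemma~\ref{lem:rel}(b). Now apply Lemma~\ref{lem:support}.

For the second statement, choose a closed set $\fA$ of least height that supports a pair of distinct points $a,b$ of the interval. By (M4) we may assume that $I=[a,b]$ is an arc. Let $(u',v')$ be parallel to a pair $(u,v)$ of distinct points of $I$, and lift as before. If $W\in\Rel(u,u')$, then $(u,v)$ is supported on $\fA\cap W^\perp$, so $W\in\fA^\perp$ by minimality. Thus $(u,u')$ is supported on $\fA^\perp$.

The gates of $a,b$ on any $\fA$-slice form a pair parallel to $(a,b)$, as one checks coordinatewise. By the previous paragraph and Lemma~\ref{lem:support}, we get $a\in P_\fA$, and then $I$ lies in an $\fA$-slice. A convex arc in a product varies in only one factor, so $\fA=\fD_V$ by minimality. The previous paragraph now shows that $I$ is a $V$-segment.
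\end{proof}

Let $V$ be canonical, and let $\V$ consist of $V$ and the eyries of $V^\perp$. A \emph{standard flat} in a component $M$ is a product $\prod_{Y\in\V}\gamma_Y\subseteq P_V\cap M$, where each $\gamma_Y\subseteq F_Y$ is a limit of uniform $Y$-lines.

\begin{lemma}\label{lem:standard}
Every standard flat $\Phi$ is essential. If $Y\in\V$ is uniformly bushy, then each closed half of $\Phi$ bounded by a level set of the $Y$-coordinate is the intersection of two standard flats.
\end{lemma}

\begin{proof}
The gates onto the $\gamma_Y$ give a retraction $r\colon M\to\Phi$, and $\Phi=M\cap\bigcap_YZ_{\gamma_Y}$. By \eqref{eq:const}, for every compact $K$ the set $r(K-\Phi)$ lies in countably many hyperplanes. If $\Phi$ were not essential at $p$, a non-zero multiple of a sphere around $p$ would bound a chain with compact support $K\subseteq M-p$. Then $r(K)$ would miss points arbitrarily close to $p$. This is impossible for a filling in $\R^k$ of such a sphere.

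At any point of a $Y$-line, one leg of a $Y$-tripod has bounded Gromov product in $\C Y$ with both ends of the line. Replacing either half of the line with this leg gives another uniform $Y$-line, and hence the second flat.
\end{proof}

\subsection{Asymptotic cones}
For the rest of the section, $X$ and $\nu$ are as in Theorem~\ref{thm:unique}.

\begin{prop}\label{prop:cones}
The medians $\mu$ and $\nu$ agree on every asymptotic cone $M$ of $X$.
\end{prop}

\begin{proof}
By (M7), Section~\ref{sec:flats} applies to $(M,\nu)$. All sets below are intersected with $M$.

\emph{Step 1: if $Y$ is an eyrie of some $V^\perp$, then each $\{c\}\times E_Y$ is $\nu$-convex.} Let $T\subseteq F_Y$ be a limit of $Y$-tripods with centre $c$. The domain $Y$ and all eyries of $Y^\perp$ are bushy. So by Lemmas~\ref{lem:standard}, \ref{lem:poly} and~\ref{lem:lines}, the three lines of each $T\times\{e\}$ are $\nu$-convex, and hence so is $T\times\{e\}$. Any two of these tripods are at finite Hausdorff distance. The $\nu$-gate of one has convex and coarsely dense image in the other, so it is onto. Thus they are all $\nu$-parallel, and the gates match their centres.

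By (M2), every $z\in[(c,e),(c,e')]_\nu$ is the centre of a tripod $T_z$ that is $\nu$-parallel to them. The $\mu$-gate onto a line of $T$ is unbounded on $T_z$. By \eqref{eq:const}, $T_z$ meets some $T\times\{e''\}$, and then equals it by (M1). So $z=(c,e'')$.

\emph{Step 2: the copies $I_0\times\{e\}$ of a compact $V$-segment $I$ are $\nu$-convex and $\nu$-parallel, with gates preserving the first coordinate.} We have $\fD_V=\bigcap_YY^\perp$, where $Y$ runs over the eyries of $V^\perp$. By Step 1 and Lemma~\ref{lem:support}, $V$-slices are $\nu$-convex. This holds for every canonical $V$. By \eqref{eq:const}, an arc in a $V$-slice with endpoints on $I_0\times\{e\}$ stays in $I_0\times\{e\}$. So this set is $\nu$-convex by (M5), and both medians restrict to the order median on it.

If $e$ and $e'$ differ in a single factor $F_Y$ of $E_V$, then $[(c,e),(c,e')]_\nu$ lies in a $Y$-slice. So the $\nu$-gate of $(c,e')$ on $I_0\times\{e\}$ is $(c,e)$. The general case follows by changing one factor at a time.

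\emph{Step 3: the $\nu$-gate $g_I$ onto $I$ equals $r_I$.} They agree on $Z_I$ by Step 2. Let $(u',v')$ be $\nu$-parallel to a pair $(u,v)$ of distinct points of $I$. For $s\in[u,u']_\nu$ put $\bar s=\nu(v,v',s)$. If $[s,\bar s]_\nu$ meets $Z_I$, then it lies in some $I_0\times\{e\}$ by (M1), so $r_I(s)\ne r_I(\bar s)$. Conversely, if $r_I(s)\ne r_I(\bar s)$, then $[s,\bar s]_\nu$ meets $Z_I$ by \eqref{eq:const}. So $Z_I\cap[u,u']_\nu$ is both open and closed in $[u,u']_\nu$, and $u'\in Z_I$. By (M3), $g_I$ is locally constant outside $Z_I$. Following a path until it first hits $Z_I$ now gives $g_I=r_I$.

Hence $r_I(\mu(x,y,z))=r_I(\nu(x,y,z))$ for every compact segment $I$. By Lemma~\ref{lem:segments}, these gates separate points.
\end{proof}

\subsection{From sublinear to bounded error}
Agreement on all cones is not enough in general, as a logarithmic shear of $F_2\times\Z$ shows. We therefore use the tripods a second time.

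\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\Delta(L)$ be the supremum of the distances between the $\mu$- and $\nu$-medians of triples of diameter at most $L$. By Proposition~\ref{prop:cones}, $\Delta(L)/L\to0$. Suppose that $\Delta$ is unbounded. Let $L_j$ maximise $\Delta(L)/L$ among integers $L\ge j$, so that $\Delta(kL_j)\le k\Delta(L_j)$ for all integers $k\ge1$. Put $L=(L_j)$ and $R=\Delta(L)$. Then $R$ is infinite and $R=o(L)$.

Choose a triple $x,y,z$ of diameter at most $L$ whose two medians are at least $R/2$ apart. Let $N\subseteq X^R$ be the image of the set of points within $O(L)$ of $x$. It is a union of components, and is convex for both medians. These agree on each component. Moreover:
\begin{equation}\label{eq:close}
\parbox{0.8\textwidth}{for every finite $k$, the two medians are at bounded distance in $X^R$ on triples within $kL$ of $x$.}
\end{equation}

Choose a $V$-segment $I=[a,b]=I_0\times\{e\}$ in the $\mu$-interval between $\mu(x,y,z)$ and $\nu(x,y,z)$. Let $r=\mu(a,b,\cdot)$ and $g=\nu(a,b,\cdot)$. We show that $r=g$ on $N$. This is a contradiction, because $r$ would then take the same value at the two medians.

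\emph{The gates agree on the components of $N$ that meet $Z_I$.} It is enough to show that each $I'=I_0\times\{e'\}\subseteq N$ is $\nu$-parallel to $I$, with gates preserving the first coordinate. We may assume that $e$ and $e'$ differ in a single factor $F_Y$. Then $I$ and $I'$ lie in $Y^\perp$-slices $S$ and $S'$ of $P_Y$. Write $u\mapsto u'$ for the natural identification $S\to S'$.

Fix $c\in I$ and a large finite $K$. All eyries $W$ of $Y^\perp$ are bushy. So we can choose $c_1,c_2,c_3\in S$ which, in each factor $F_W$, lie at distance $K$ along the three legs of a limit tripod centred at $c$. Let $H\subseteq S$ be the hull of $\{a,b,c_1,c_2,c_3\}$, which is the same for both medians. The two gates onto $H$ are given by the same iterated median, and the $\mu$-gate sends $c_i'$ to $c_i$. By \eqref{eq:close}, the $\nu$-gate sends $c_i'$ to a point $\tilde c_i$ whose distance from $c_i$ is bounded independently of $K$.

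For large $K$, \eqref{eq:const} shows that in each $F_W$ every path from $\tilde c_i$ to $\tilde c_j$, with $i\ne j$, passes through $c$. Hence the median of the $\tilde c_i$ is $c$. The points $c_i'$ lie in one component and have median $c'$, so the $\nu$-gate of $c'$ on $H$ is $c$. Thus $g(c')=c$. The same holds with $I$ and $I'$ exchanged, as required.

\emph{If $(u',v')$ lies in $N$ and is $\nu$-parallel to a pair $(u,v)$ of distinct points of $I$, then $u'\in Z_I$.} If $d(u',Z_I)$ is finite, then $(u',v')$ is $\nu$-parallel to a pair in some $I'$ in its own component. These pairs are then $\mu$-parallel, so $u'\in Z_I$. If $d(u',Z_I)$ were infinite, then (U1) and (M3) would give another parallel pair $(u'',v'')$ with $d(u'',Z_I)=1$, which we have just excluded.

\emph{The gates agree at every $w\in N$ with $d(w,Z_I)$ infinite.} Let $p\in N$ be the $\mu$-gate of $w$ on $Z_I$. By (U1), choose $w'\in[w,p]_\mu$ at a large finite distance $K$ from $p$. Every $\mu$-interval from $[w,w']_\mu$ to $Z_I$ contains $w'$ and $p$, so the distance between these two sets grows linearly in $K$. By \eqref{eq:close}, $[w,w']_\nu$ lies in a neighbourhood of $[w,w']_\mu$ whose radius is independent of $K$. So it misses $Z_I$ for large $K$. By (M3) and the previous paragraph, $g(w)=g(w')$. Finally $g(w')=r(w')=r(w)$.
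\end{proof}

\section{Frames from equivariant coarse medians}\label{sec:equiv}

Throughout this section $(G,\fS)$ is a HHG and $\nu$ is an equivariant coarse median on $G$. A \emph{set of axes} in $\R^k$ is a set of $k$ independent one-dimensional subspaces. Its \emph{linear median} takes medians in the corresponding coordinates.

\subsection{Rails}
\begin{prop}\label{prop:axes}
Let $U$ be flexible. There is a set of axes $\B_U$ in $\R^{\Up(U)}$ such that the following hold, uniformly in $x\in P_U$.
\begin{enumerate}[label=(\alph*)]
\item The map $v\mapsto x+v$ is quasimedian from the linear median of $\B_U$ to $\nu$.
\item For $\R w\in\B_U$, the line $\ell(t)=x+tw$ is $\nu$-quasiconvex.
\item For such a line and any $s\in\R$, there is $a\in G_U^0$ such that the $\nu$-gate of $a\ell(t)$ on $\ell$ is near $\ell(t+s)$ for all $t$.
\end{enumerate}
\end{prop}

Here the $\nu$-gate of $y$ on $\ell$ is $\nu(\ell(-N),\ell(N),y)$ for large $N$. By (a) and (b), it is coarsely independent of $N$.

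\begin{proof}
By \eqref{eq:transl} and coboundedness, it is enough to treat one point $x_0\in P_U$. Let $Y_1,\dots,Y_r$ be the bushy eyries of $U^\perp$, let $\V=\Up(U)\cup\{Y_1,\dots,Y_r\}$, and let $k=|\V|$. Let $G^1\le G_U^0$ be the finite-index subgroup fixing every element of $\V$.

\emph{A periodic flat.} Let $c\colon\Z\to P_U$ follow a $Y$-line in each factor $F_Y$, for $Y\in\V$. For each $N$, the tuples $(c(s-N),\dots,c(s+N))$ fall into finitely many $G^1$-orbits. So some $g\in G^1$ maps the tuple at some $s$ to the tuple at some $t>s+N$. The concatenation of the paths $g^jc[s,t]$ projects to an $N$-local quasigeodesic in each $\C Y$, with constants independent of $N$. For large $N$, the element $g$ is therefore loxodromic on all of them.

Define $\Phi\colon\R^k=\R^{\Up(U)}\times\R^r\to P_U$ by letting $\Phi(v,n)$ be the point $x_0+v$, with its $\fD_{Y_j}$-coordinates replaced by those of $g^{\lfloor n_j\rfloor}x_0$. By (L1) this is a product of $Y$-lines, and $\V$ is the set of domains on which $\langle g\rangle$ has unbounded projection. So $C=C_G(g)\cap G^1$ has finite index in the centraliser $C_G(g)$. Each $h\in C$ fixes the endpoints of $g$ in every $\C Y$. By the Morse lemma and (L2), there is $\beta(h)\in\R^k$ with $h\Phi(u)\approx\Phi(u+\beta(h))$ for all $u$.

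For any $K$, the set $\{x\mid d(x,gx)\le K\}$ lies in finitely many right cosets of $C$. For large $K$ it contains the image of $\Phi$. By equivariance, it then also contains the $\nu$-medians of triples in this image, after increasing $K$. So $C$ is at finite Hausdorff distance from the image, and $\nu$ pulls back to a coarse median on $\R^k$. The set $\beta(C)$ is coarsely dense, so this coarse median is uniformly coarsely translation-invariant. By Proposition~\ref{prop:linear}, it is near the linear median of a set of axes $\B$.

\emph{The subspace $\R^{\Up(U)}$ is spanned by axes.} Every limit of $\Phi$ in an asymptotic cone is a standard flat and a $\nu$-subalgebra. By Lemmas~\ref{lem:standard} and~\ref{lem:push}, it is $\nu$-convex. In a cone based at $x_0$, the subspace $\R^{\Up(U)}\times\{0\}$ is a finite intersection of standard flats, since the $Y_j$ are bushy. It is polyhedral by Lemma~\ref{lem:poly}. Thus it contains a box of its own dimension, and is spanned by a subset $\B_U\subseteq\B$. This proves (a). Once (b) is known, (c) follows from the coarse density of $\beta(C)$.

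\emph{Quasiconvexity.} Suppose that (b) fails for $\ell$. In the ultrapower there are $x,y\in\ell$ and $z\in[x,y]_\nu$ with $R=d(z,\ell)$ infinite. Work in $(G^R,\nu)$. Let $\ell_0\subseteq\Phi_0$ be the parts of $\ell$ and $\Phi$ in the component of $z$. Both are convex. Let $p\ne z$ be the gate of $z$ on $\ell_0$. The point $\nu(x,y,p)$ lies in $\ell\cap[p,z]=\{p\}$, so $p\in[x,y]$. A halfspace containing $z$ but not $p$ contains $x$ or $y$, say $y$. Then $z'=\nu(p,z,y)\ne p$.

Choose $q\in\ell_0\cap[p,y]$ with $q\ne p$. As $\nu(p,q,z')=p$, the interval $[p,y]$ contains $[p,q]\times[p,z']$. Let $B\subseteq\Phi_0$ be a $(k-1)$-dimensional box with a corner at $p$, in the directions of the other axes. Since $\Phi$ is a subalgebra, (M4) gives an embedded product $[p,y]\times B$. So $[p,q]\times[p,z']\times B$ embeds in the component. This contradicts Lemma~\ref{lem:push} for $\alpha=[p,q]$.
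\end{proof}

The axes $\B_U$ are determined by $\nu$. So they are $G$-equivariant, and the constants above are uniform in $U$. If $U'\in\Up(U)$ then $\B_{U'}\subseteq\B_U$, because a straight line that is quasiconvex for a linear median is parallel to an axis. The sets $\B_{U'}$ with $U'\in\Up(U)-[U]$ together span $\R^{\Up(U)-[U]}$. Hence exactly $|[U]|$ axes of $\B_U$ belong to none of them. We call these \emph{principal}. Each has a non-zero component in $\R^{[U]}$.

A \emph{rail of type $[U]$} is a line $x+\R w$, where $x\in P_U$ and $\R w\in\B_U$ is principal. By induction, every axis of $\B_U$ is principal for some $U'\in\Up(U)$. So any two points of $x+\R^{\Up(U)}$ are joined, within this set, by boundedly many segments of rails.

Two rails with the same type and direction are at finite Hausdorff distance. So the gate of each on the other is coarsely onto, with uniform constants. Their images in $(G^*,\nu)$ are therefore parallel convex sets.

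\begin{lemma}\label{lem:carrier}
In $(G^*,\nu)$, let $a\ne b$ lie on a rail of type $[U]$ and direction $\R w$, and let $(a',b')$ be parallel to $(a,b)$. Then $a'\in P_U$ and $b'\in a'+\R w$.
\end{lemma}

\begin{proof}
If $[a',b']$ meets $P_U$, then it meets a rail parallel to the given one, and lies in it by (M1). Suppose that it does not, and let $L=d(a,b)$. By (U1) and (M3), we may replace $(a',b')$ with a parallel pair such that $s=d(a',P_U)$ is infinite and at most $\sqrt L$. As just observed, $[a',b']$ still misses $P_U$.

Project $a',b'$ to the parallel rail through a point of $P_U$ nearest to $a'$. Parallel pairs have comparable lengths. So both points move by $O(s)$, and their images are at distance comparable to $L$. Choose $U$ in its class so that $w$ has non-zero $U$-component. Then $d_U(a',b')\ge\epsilon L$ for some real $\epsilon>0$.

By (U1), the interval $[a',b']$ contains a path from $a'$ to $b'$ of length $O(L)$. Cutting it into pieces of large finite length, we find one whose endpoints are at least $s_0$ apart in $\C U$. By (H2), this piece is at finite distance from $P_U$, a contradiction.
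\end{proof}

\subsection{Rigidity of the other projections}
\begin{prop}\label{prop:rigid}
The projections to non-flexible domains are uniformly $\nu$-quasimedian.
\end{prop}

\begin{proof}
Let $\widehat G$ be the HHS given by (H4), where $\mathfrak U$ consists of all domains nested in flexible ones. Its unbounded domains are the non-flexible elements of $\fD$. It is split, and its eyries are obtained from those of $G$ by deleting the flexible ones. By Proposition~\ref{prop:split} and Lemma~\ref{lem:flex}(a), the remaining eyries $Y$ of any $V^\perp$ are bushy in $G$. They are also bushy in $\widehat G$, since every point of the new product region is $\widehat G$-near its gate on $P_Y$. So Theorem~\ref{thm:unique} applies to $\widehat G$.

It now suffices to show that $\nu$ is a coarse median on $\widehat G$, and only the coarse Lipschitz property needs proof. Two points of a coned-off set are joined by boundedly many segments of rails. So we must bound the $\widehat G$-distance between $\nu(x,y,z)$ and $\nu(x',y,z)$ when $x,x'$ lie on a rail. In $G^*$, these two points form a pair parallel to a pair in $[x,x']_\nu$. By Lemma~\ref{lem:carrier}, they are equal or lie on a common rail. Rails are uniformly bounded in $\widehat G$, so we are done.
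\end{proof}

\subsection{Gates onto rails}
Fix a rail $\ell$ of type $[U]$, and let $f(x)\in\R$ be the parameter of the $\nu$-gate of $x$ on $\ell$. The function $f$ is coarsely Lipschitz and $\nu$-quasimedian.

\begin{lemma}\label{lem:controlled}
The function $f$ is $U$-controlled.
\end{lemma}

\begin{proof}
By (M3) and Lemma~\ref{lem:carrier}, if $|f(x)-f(y)|$ is large enough then $[x,y]_\nu$ passes near $P_U$. Together with Proposition~\ref{prop:rigid}, this gives a constant $K$ with the following property.
\begin{equation}\label{eq:bgi}
\parbox{0.8\textwidth}{If $W\in\fD-\St(U)$ is not flexible, and a geodesic from $\pi_W(x)$ to $\pi_W(y)$ stays $K$-far from $\rho^U_W$, then $|f(x)-f(y)|\le K$.}
\end{equation}

Work in $G^*$. We prove, by induction on the level of $T\in\fS$, that $f(x)-f(y)$ is finite whenever $\Rel(x,y)\subseteq\fS_T-D(U)$. For the maximal domain, this is the lemma.

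If $d_T(x,y)$ is finite, then the large links axiom covers $\Rel(x,y)$ by finitely many sets $\fS_{T_i}$, with each $T_i$ properly nested in $T$. We conclude by Lemma~\ref{lem:rel}(c) and induction. So assume that $T\in\Rel(x,y)$. Then $T\notin D(U)$, and $x,y\in P_T$ by (H2). There are three cases.

\emph{$T$ is flexible.} Then $x$ and $y$ are joined by finitely many segments of rails in $x+\R^{\Up(T)}$. Suppose that $f$ varies by an infinite amount along one of them. By (M3) and Lemma~\ref{lem:carrier}, this segment contains two distinct points of a rail of type $[U]$. So $[U]$ meets $\Up(T)$, contradicting $T\notin D(U)$.

\emph{$T$ is not flexible and not orthogonal to $U$.} Divide a geodesic from $\pi_T(x)$ to $\pi_T(y)$ into three parts, such that the middle one has finite length and each of the others is trivial or far from $\rho^U_T$. Realise the division points in $[x,y]_\mu$. Apply \eqref{eq:bgi} to the outer parts, and the case of finite $d_T$ to the middle one.

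\emph{$T$ is not flexible and $T\perp U$.} Let $Y$ be the eyrie of $T^\perp$ in which $U$ is nested. By Lemma~\ref{lem:flex}(a) we have $Y\ne U$, so $Y$ is bushy and not flexible. The points $x,y$ lie in $P_Y$ and agree on $\fS_Y$. Let $c$ be a $Y$-line with $c(0)=x$, and choose a finite $j$ with $\pi_Y(c(j))$ far from $\rho^U_Y$. The points $x[Y\leftarrow c(j)]$ and $y[Y\leftarrow c(j)]$ are at finite distance from $x$ and $y$ respectively. Apply \eqref{eq:bgi} to them, with $W=Y$.
\end{proof}

\begin{lemma}\label{lem:qm}
There is $\phi\in Q_U$ such that $f-f_\phi$ is bounded.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:controlled}, we only need to check \eqref{eq:cocycle}. For $h\in G_U^0$ the rail $h\ell$ is parallel to $\ell$. So $f(hx)\approx\psi_h(f(x))$, where $\psi_h(t)=f(h\ell(t))$. The maps $\psi_h$ are uniform quasi-isometries of $\R$ fixing both ends. Hence there is $K$ such that $f(y)\ge f(x)+K$ implies $f(hy)\ge f(hx)+1$ for all $h\in G_U^0$.

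Suppose that \eqref{eq:cocycle} fails. After composing with an element from Proposition~\ref{prop:axes}(c), we find $h,x,y$ with $f(hx)\le f(x)-K$ and $f(hy)\ge f(y)+K$. Then $f(h^jy)-f(h^jx)\to\infty$, although $d(h^jx,h^jy)$ is constant. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:class}
The construction of Subsection~\ref{sub:frames} is a bijection from the choices of frames to the equivariant coarse median structures on $G$.
\end{thm}

\begin{proof}
Let $\nu$ be equivariant, let $U$ be flexible and let $x_0\in P_U$. The $d=|[U]|$ rails $\ell_i$ of type $[U]$ through $x_0$ give functions $f_i$, and quasimorphisms $\phi_i\in Q_U$ by Lemma~\ref{lem:qm}. On $x_0+\R^{\Up(U)}$, the $f_i$ are the coordinates along the principal axes, so their slopes are independent.

For $k\in G_U$, the rail $k\ell_i$ is near $h\ell_j$ for some $h\in G_U^0$ and some $j$, with affinely related parameters. So $f_i\circ k^{-1}$ is at bounded distance from a non-zero multiple of $f_j$. Hence $\{\R\phi_i\}$ is a frame. The translates of the $f_i$ are uniformly $\nu$-quasimedian. By Propositions~\ref{prop:rigid} and~\ref{prop:build}, $\nu$ represents the structure associated to these frames. This proves surjectivity.

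For injectivity, suppose that $\nu$ was built from some frames, and let $\R\phi$ belong to the frame at $[U]$. On $x_0+\R^{\Up(U)}$, the function $f_\phi$ is quasimedian, with non-zero linear part $\sigma(\phi)$. So $\sigma(\phi)$ is a multiple of a coordinate for $\B_U$. It vanishes on $\R^{\Up(U)-[U]}$, so the corresponding axis is principal, say that of $\ell_i$. For any $x$ and large $N$,
\[f_\phi(x)\approx f_\phi\big(\nu(\ell_i(-N),\ell_i(N),x)\big).\]
Thus $f_\phi$ is at bounded distance from a multiple of $f_i$, and $\R\phi=\R\phi_i$. So the frames are recovered from $\nu$.
\end{proof}

Together with Proposition~\ref{prop:rigid}, this proves Theorem~\ref{B}.

\section{Counting equivariant structures}\label{sec:count}

\subsection{Arbitrary HHG}
Let $\mathcal A_U$ be the collection of $\Gamma_U$-invariant sets of axes in $(\R^{[U]})^*$, and set
\[\mathcal H_U=\operatorname{Hom}_{\Gamma_U}\big((\R^{[U]})^*,\ker\sigma\big).\]

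\begin{cor}\label{cor:count}
With the notation of Theorem~\ref{B}, the equivariant coarse median structures on $G$ are in bijection with $\prod_i\mathcal A_{U_i}\times\mathcal H_{U_i}$. Their number is finite or the continuum.
\end{cor}

\begin{proof}
A frame at $[U]$ amounts to an element of $\mathcal A_U$ together with a $\Gamma_U$-equivariant linear section of $\sigma$. Such sections exist by averaging, and they form an affine space over $\mathcal H_U$. Since $G$ is countable, the real vector space $\mathcal H_U$ is trivial or has the cardinality of the continuum. The set $\mathcal A_U$ is non-empty and semialgebraic, so it is finite or has the cardinality of the continuum.
\end{proof}

\subsection{Short HHG}\label{sub:short}
We recall what we need from \cite[Section 2 and the proof of Proposition 5.2]{Man24}. Apart from the maximal one, every unbounded domain of a short HHG has the form $\ell_v$ or $\U_v$ for a vertex $v$. The only orthogonality relations among them are $\ell_v\perp\U_v$, and $\ell_v\perp\ell_w$ for adjacent $v,w$. In the latter case $\ell_w$ is nested in $\U_v$. The group $Z_v$ acts geometrically on $\C\ell_v$, and with bounded orbits on $F_{\U_v}$. The space $F_{\U_v}$ is quasi-isometric to $H_v$. Finally, $\C\U_v$ is equivariantly quasi-isometric to the cone-off of $H_v$ over the cosets of finitely many cyclic subgroups $C_1,\dots,C_r$.

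\begin{proof}[Proof of Theorem~\ref{D}]
No three unbounded domains are pairwise orthogonal. So, if $U$ is flexible, then $U^\perp$ has a single eyrie $Y$.

Suppose first that $\C Y$ is a quasiline. Then $\St(U)=\{U,Y\}$, and flexibility forces $\St(Y)=\St(U)$. So $[U]=\{U,Y\}$ is an isolated flat, and every isolated flat arises in this way. Here $P_U$ coarsely coincides with $x_0+\R^{[U]}$, so $\ker\sigma=0$. Also $\Gamma_U$ is the point group. If it has order $8$, then it preserves exactly two sets of axes, namely the coordinate axes and the diagonals. Otherwise it consists of rotations, or lies in a group generated by two perpendicular reflections. In both cases it preserves a continuum of sets of axes.

Suppose now that $Y$ is bushy. Then $U=\ell_v$ and $Y=\U_v$, where $Z_v$ is infinite and $H_v$ is non-elementary. Conversely, for such a vertex the eyrie of $\ell_v^\perp$ is not a quasiline, so it is $\U_v$. Then $\ell_v$ is flexible because $\St(\U_v)=\{\U_v,\ell_v\}$. In this case $[U]=\Up(U)=\{U\}$, and $\mathcal A_U$ is a point. It remains to show that $\mathcal H_U\ne0$ if and only if the maximal finite normal subgroup $K$ of $H_v$ acts trivially on $Z_v$.

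Let $\varepsilon\colon H_v\to\{\pm1\}$ be the action on $Z_v$, with kernel $H^0=G_U^0/Z_v$. An element of $Q_U$ has slope zero exactly when it vanishes on $Z_v$, and it then descends to $H^0$. So $\mathcal H_U$ consists of the elements $\phi\in Q_U$ that descend to $H^0$ and satisfy
\begin{equation}\label{eq:anti}
\phi(khk^{-1})=\varepsilon(k)\phi(h)\qquad(k\in H_v,\ h\in H^0).
\end{equation}
Every $k\in K$ commutes with a non-trivial power of every $h$. So $\mathcal H_U=0$ if $\varepsilon(K)\ne\{1\}$.

Suppose that $\varepsilon(K)=\{1\}$, and let $n=r+2$. The group $H_v$ has a hyperbolically embedded subgroup $F_n\times K$, where $F_n$ is free of rank $n$ \cite[Theorem 2.24]{DGO}. The $\varepsilon$-twisted real cocycles on it that vanish on $K$ form a space of dimension $n$. Those that also vanish on $F_n\cap H^0$ form a subspace of dimension at most one. By \cite[Theorem 1.4]{HO}, these cocycles extend, linearly and up to bounded error, to $\varepsilon$-twisted quasicocycles $q$ on $H_v$. The homogenisations $\phi$ of the restrictions $q|_{H^0}$ satisfy \eqref{eq:anti}, and they form a space of dimension at least $r+1$.

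Some non-zero such $\phi$ vanishes on every $C_i\cap H^0$. The corresponding $q$ is bounded on every $C_i$, so it is coarsely Lipschitz on the cone-off. Hence $|\phi(h)|$ is bounded in terms of $d_{\U_v}(1,h)$. As $\U_v\in D(U)$, we get $\phi\in\mathcal H_U$. The theorem now follows from Corollary~\ref{cor:count}.
\end{proof}

\begin{rem}\label{rem:examples}
Let $\Lambda$ be a HHG without flexible domains that is not virtually cyclic. The product structures on $\Z\times\Lambda$ and $D_\infty\times\Lambda$ have exactly one flexible domain $U$, and $D(U)=\fD$. So both groups have a continuum of coarse median structures.

The equivariant structures on $\Z\times\Lambda$ correspond to the homogeneous quasimorphisms on $\Lambda$. If $\Lambda$ is a simple Burger--Mozes lattice in a product of two trees, these all vanish \cite{BM}, so there is only one. The group $D_\infty\times\Lambda$ always has only one, because a reflection reverses the slope and fixes the quasimorphisms on $\Lambda$.

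Now $D_\infty\times F_2$ is short. Indeed, if $a$ is a free generator, then the star whose leaves are the cosets of $D_\infty\times\langle a\rangle$ supports blowup materials in the sense of \cite[Section 3]{Man24}. For its centre $v$, the group $Z_v$ consists of the translations of $D_\infty$, and $H_v=\Z/2\times F_2$. So this group satisfies the hypotheses of \cite[Theorem 7.1]{Man24}, but not its conclusion. In that proof, the perturbed quasimorphism is averaged with signs over the stabiliser \cite[Lemma 3.4]{Man24}, and here the averaging cancels the perturbation.
\end{rem}

\appendix
\section{Invariant medians on abelian groups}\label{app}

\begin{lemma}\label{lem:order}
Let $\Lambda$ be a divisible abelian group with a translation-invariant median $\nu$ of finite rank, and let $H$ be a halfspace. Declare $x\le y$ if $H+y\subseteq H+x$. This is a translation-invariant total preorder. If $x\le y\le z$, then $\nu(x,y,z)$ is equivalent to $y$.
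\end{lemma}

\begin{proof}
No three translates $H+u_i$ are pairwise disjoint. Otherwise, let $m=\nu(u_1,u_2,u_3)$. For $x\in H$, the point $x+m$ is the median of the points $x+u_i$, so it lies in no $H+u_i$. Thus $H+m$ is disjoint from every $H+u_i$. But $H+m$ is a halfspace containing $x+m$, so it contains some $x+u_i$, a contradiction. The same argument applies to the complement of $H$.

Given $t\in\Lambda$, write $t=N!\,s$ with $N$ large. Any two of $H+s,\dots,H+Ns$ cross, are disjoint, have disjoint complements, or are nested. By Ramsey's theorem, finite rank and the previous paragraph, two of them are nested. So $H+js$ and $H$ are nested for some $0<j<N$, and hence so are $H+t$ and $H$. Thus the preorder is total.

The translates of $H$ are upward closed, and any two inequivalent points are separated by one of them. Each translate contains $\nu(x,y,z)$ if and only if it contains two of $x,y,z$, that is, if and only if it contains $y$.
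\end{proof}

\begin{prop}\label{prop:linear}
Let $\nu$ be a coarse median on $\R^k$ that commutes with translations up to a uniform error. Then $\nu$ is at bounded distance from a linear median.
\end{prop}

\begin{proof}
The ultrapower of $\R^k$ modulo finite vectors is a divisible abelian group $\Lambda$, on which $\nu$ induces an invariant median. Its rank is at most $k$. Indeed, by (U1) and (M4), any cube can be shrunk to one whose edges have comparable infinite lengths. Such a cube survives in an asymptotic cone, where (M7) applies.

Doubling is monotone for every preorder from Lemma~\ref{lem:order}, and these preorders separate points. So $\nu(2x,2y,2z)=2\nu(x,y,z)$ in $\Lambda$. In other words, this identity holds in $\R^k$ up to bounded error. Hence
\[\nu_\infty(x,y,z)=\lim_{j\to\infty}2^{-j}\nu(2^jx,2^jy,2^jz)\]
exists and is at bounded distance from $\nu$. It is an exact, Lipschitz, translation-invariant median, of rank at most $k$ by (M7).

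Apply Lemma~\ref{lem:order} to $(\R^k,\nu_\infty)$. It gives $tx\in[0,x]$ for all rational $t\in[0,1]$, and so for all real $t\in[0,1]$. Thus every halfspace and its complement are affinely convex, and their common boundary is a level set of a linear form. By the lemma again, this form is a median morphism. Halfspaces with non-parallel boundaries cross, so up to scaling there are at most $k$ such forms.

Given $x\ne y$, choose a convex arc in $[x,y]$. The preimage of half of the arc under the gate is a halfspace whose boundary strictly separates $x$ from $y$. So the forms separate points. They are therefore a basis of $(\R^k)^*$, and $\nu_\infty$ is the corresponding linear median.
\end{proof}

\end{document}
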